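\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mA}{{\mathcal A}}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\mM}{{\mathcal M}}
\newcommand{\mN}{{\mathcal N}}
\newcommand{\mP}{{\mathcal P}}
\newcommand{\sa}{{\mathsf a}}
\newcommand{\lxi}{{\langle \xi \rangle}}
\newcommand{\leta}{{\langle \eta \rangle}}
\newcommand{\eps}{\epsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Rep}{\operatorname{Re}}
\newcommand{\Imp}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
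\numberwithin{equation}{section}

\begin{document}

\title[Linear decay implies non-linear stability]{Linear decay implies non-linear stability for arbitrary quasilinear balance laws: sharp Gevrey thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For quasilinear first-order systems with analytic coefficients in $d\ge3$ space dimensions, decay of the linearization at a single equilibrium is shown to imply global existence and decay for small, sufficiently regular perturbations. No entropy, symmetry or damping at neighbouring states is assumed. For analytic perturbations not even hyperbolicity is needed. If the characteristic speeds are real, the result holds in every Gevrey class of order below $d/2$ that is covered by Bronshtein's local theory. For symmetrizable systems it holds for all orders below $d/2$, and below $(d+1)/2$ for relaxation systems whose frozen-coefficient problems are all damped. Counterexamples show that both thresholds are sharp. As applications we obtain global solutions of Grad's 13-moment system, which is not hyperbolic in any neighbourhood of equilibrium, and of Israel-Stewart equations with shear viscosity, bulk viscosity and diffusion.
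\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Moment closures of kinetic equations, causal theories of relativistic viscous fluids and relaxation schemes all lead to Cauchy problems
\begin{equation}\label{eq}
U_t+\sum_{j=1}^dA^j(U)U_{x_j}=Q(U),\qquad U(0)=U_0,
\end{equation}
for $U:[0,\infty)\times\R^d\to\R^n$. Balance laws are the case $A^j=Df^j$. In practice the stability of an equilibrium $\bar U$ is decided by linearizing at $\bar U$ and checking that the Fourier modes decay. We ask to what extent this test alone is conclusive.

For systems with a dissipative convex entropy it is conclusive, by the theory of Kawashima, Shizuta, Hanouzet, Natalini and Yong \cite{kaw,sk,hn,yon,bhn}. Without an entropy, stability has been derived from conditions on the symbol by means of pseudo-differential symmetrizers, cf.\ \cite{kor,fs}. Our starting point is the theorem of Sroczinski \cite{sro}, which gives stability in $H^s\cap L^1$ for general hyperbolic balance laws in $d\ge3$. Related damping estimates for shock profiles are due to Zumbrun \cite{zum} and to Sroczinski and Zumbrun \cite{sz}.

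The non-linear results just mentioned need more than the linearization. They require a smooth symmetrizer which damps high frequencies at all states \emph{near} $\bar U$; in \cite{sro} these are conditions (H) and (D3)$'$. For characteristics of constant multiplicity this is no restriction. However, isotropy forces multiple characteristics at equilibrium, and these usually split away from it. In Grad's 13-moment system \cite{gra} they even become complex, arbitrarily close to equilibrium \cite{cfl}. For relativistic fluids of Israel-Stewart type \cite{is} with shear viscosity, the local existence theorem of \cite{bdhnr} is set in Gevrey classes.

We show that all conditions on neighbouring states can be dropped, and we determine how much regularity this costs. Let $\bar U=0$, $\lxi=(1+|\xi|^2)^{1/2}$, and for $\sigma\ge1$, $\lambda>0$ let
$$\|U\|_{G^\sigma_\lambda}=\big\|e^{\lambda\lxi^{1/\sigma}}\hat U\big\|_{L^2}.$$
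The order $\sigma=1$ corresponds to analytic functions. For $\sigma>1$ the space contains functions of compact support.

\begin{defi}\label{def}
The equilibrium is called $G^\sigma$-stable if for each $\lambda>0$ there are $\delta_0,C>0$ with the following property. Whenever $\delta:=\|U_0\|_{G^\sigma_\lambda}+\|U_0\|_{L^1}\le\delta_0$, problem \eqref{eq} has exactly one global smooth solution with
\begin{equation}\label{rate}
\big\|e^{\frac\lambda2\lxi^{1/\sigma}}\hat U(t)\big\|_{L^p}\le C\delta(1+t)^{-\frac d{2p}},\qquad t\ge0,\quad p=1,2.
\end{equation}
\end{defi}

In particular $U$ then decays like $t^{-d/4}$ in every $H^s$ and like $t^{-d/2}$ in every $W^{s,\infty}$.

The thresholds in our results have a simple explanation. A wave of frequency $\xi$ is governed by the linearization at $0$ only when $|\xi||U|\ll1$, that is, for $t\gg|\xi|^{2/d}$. Until then it may grow at a fixed exponential rate. The total factor $\exp(C|\xi|^{2/d})$ is harmless if $\sigma<d/2$. If the coefficients may be frozen at any state, the relevant quantity is $|\xi||\nabla U|$ instead, which leads to $(d+1)/2$.

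Several of our tools are known. Time-dependent Gevrey weights go back to Foias and Temam \cite{ft}. That integrable decay bounds the total loss of the radius is also the basis of global analytic results such as \cite{pz}. The parametrix in Appendix A is a version, uniform for large times, of the one by Bronshtein \cite{bro}. Local results for non-linear systems are due to Kajitani \cite{kaj}, and the conjugation by the weight is treated as in \cite{cnr}. The localized energy in Lemma \ref{lem:frozen} is in the spirit of \cite{cf}. Our second counterexample uses Mizohata's operator \cite{miz} and is related to the failure of the Fefferman-Phong inequality for systems \cite{bru}.

Section 2 contains the assumptions and results. Section 3 proves a linear estimate for decaying variable coefficients, and Section 4 deduces the main theorem from it. The counterexamples are constructed in Section 5, and the applications are given in Section 6. Appendix A supplies the part of the linear estimate which concerns systems without a symmetrizer.

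\section{Setting and main results}

\textbf{Notation.} We write $\|\cdot\|$ for the norm of $L^2(\R^d)$, set $D=-i\partial$, and normalize the Fourier transform so that $\widehat{fg}=\hat f*\hat g$. By $\Op$ we denote the standard quantization. We write $f\simeq g$ if $cg\le f\le Cg$.

\textbf{Assumptions on the equations.} Throughout, $A^j$ and $Q$ are real analytic near $0$, and $Q(0)=0$. Conservation form is not required. Set
$$A(U,\xi)=\sum_{j=1}^dA^j(U)\xi_j,\qquad \mM(U,\xi)=-iA(U,\xi)+DQ(U),\qquad \mL=DQ(0).$$
Our basic hypothesis concerns the linearization at $0$ only.
\begin{enumerate}
\item[(L)] There are $C,c>0$ and $\ell\ge2$ such that
$$|e^{t\mM(0,\xi)}|\le C\exp(-ct|\xi|^2\lxi^{-\ell}),\qquad t\ge0,\ \xi\in\R^d.$$
\end{enumerate}
For $\ell=2$ this is the estimate which \cite{sro} derives from the dissipation conditions (D1)--(D3). The case $\ell>2$ covers systems of regularity loss type. The following further conditions are used only where stated. In (W), (H) and (F), $U$ ranges over some real neighbourhood of $0$.
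\begin{enumerate}
\item[(W)] All eigenvalues of $A(U,\omega)$, $\omega\in S^{d-1}$, are real.
\item[(H)] There is a smooth Hermitian positive definite $S(U,\omega)$ such that $S(U,\omega)A(U,\omega)$ is Hermitian.
\item[(RH)] $U=(u,v)$, $Q=(0,q)$, and all eigenvalues of $q_v(0)$ have negative real part.
\item[(F)] There are $C,c>0$ with $|e^{t\mM(U,\xi)}|\le Ce^{-ct}$ for $t\ge0$, $|\xi|\ge1$.
\end{enumerate}
Finally, $r$ denotes the largest multiplicity of an eigenvalue of $A(0,\omega)$, $\omega\in S^{d-1}$.

\textbf{Non-linear stability.} Our main result is proved in Sections 3 and 4 and Appendix A.

\begin{theo}\label{main}
Let $d\ge3$ and assume (L). Then the equilibrium is $G^\sigma$-stable in each of the following cases.
\begin{enumerate}
\item[(a)] $\sigma=1$.
\item[(b)] (W) holds, $\sigma<d/2$ and $\sigma\le r/(r-1)$.
\item[(c)] (H) holds and $\sigma<d/2$.
\item[(d)] (H), (RH), (F) hold and $\sigma<(d+1)/2$.
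\end{enumerate}
\end{theo}

By (b), every system with real characteristic speeds and linear decay is non-linearly stable in a class which contains compactly supported perturbations.

\textbf{Optimality.} The next two results are shown in Section 5.

\begin{theo}\label{sharp}
Let $j\in\{0,1\}$ and $d\ge1+j$. There is a balance law with quadratic fluxes and linear source which satisfies (H), (RH), (L) with $\ell=2$, and also (F) if $j=1$, with the following property. For each $\sigma>\max\{1,(d+j)/2\}$ there are global smooth solutions $U^R$ with compactly supported data such that, as $R\to\infty$,
$$\|U^R(0)\|_{G^\sigma_\lambda}+\|U^R(0)\|_{L^1}\to0\quad\text{for all }\lambda>0,\qquad \sup_{t\ge0}\|U^R(t)\|\to\infty .$$
\end{theo}

\begin{prop}\label{prop:ill}
There is a balance law satisfying (RH) and (L) which, for all $\sigma>1$ and $\lambda>0$, has arbitrarily small data in $G^\sigma_\lambda\cap L^1$ with no $C^1$ solution on any time interval.
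\end{prop}

\begin{remark}
Thus the thresholds in (a), (c) and (d) are sharp, and for $d\le2$ conditions (L) and (H) do not imply $G^\sigma$-stability for any $\sigma>1$. No Sobolev version of Theorem \ref{main} is true. In particular, condition (D3)$'$ of \cite{sro} cannot be replaced by its frozen-coefficient counterpart (F). We do not decide the endpoints $\sigma=d/2$ and $\sigma=(d+1)/2$. The number $r/(r-1)$ is Bronshtein's index for local well-posedness, and we make no claim of its optimality under (L).
\end{remark}

\textbf{Application to moment systems and relativistic fluids.} The following statements, in which $d=3$, are verified in Section 6.

\begin{coro}\label{cor:grad}
Every constant Maxwellian is a $G^1$-stable equilibrium of Grad's 13-moment system for Maxwell molecules.
\end{coro}

\begin{coro}\label{cor:is}
Let the linearization of \eqref{eq} be the linear Israel-Stewart system \eqref{is}, with strictly concave entropy, positive enthalpy, and positive transport coefficients and relaxation times. Whatever the non-linear terms are, the equilibrium is $G^1$-stable. If the characteristic speeds are real near equilibrium, it is $G^\sigma$-stable for all $\sigma\le6/5$.
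\end{coro}

\section{The linear system with variable coefficients}

Fix $\lambda>0$ and one of the cases (a)--(d). In (b)--(d) we may assume $\sigma>1$. In (b) we may also assume $r\ge2$, since for $r=1$ the system is strictly hyperbolic near $0$ and (c) applies. Put $d_*=(d+1)/2$ in case (d) and $d_*=d/2$ otherwise, and
$$\alpha=1/\sigma,\qquad \beta=\min\{d/2,\alpha d_*\}>1 .$$
For $t\ge-1$ define
$$b(t)=b_0(2+t)^{-\beta},\qquad \Phi(t,\xi)=\Big(\frac\lambda2+\int_t^\infty b\Big)\lxi^\alpha,\qquad \eps_t=\eps(2+t)^{-d/2}.$$
Here $b_0\in(0,1]$ is fixed so that $\int_{-1}^\infty b\le\lambda/4$, and $\eps$ is a small parameter. Note that $\eps_t\le C\eps b(t)$. We use the time-dependent norms
$$\|U\|_s=\|\lxi^se^{\Phi(t,\xi)}\hat U\|_{L^2},\qquad [U]_s=\|\lxi^se^{\Phi(t,\xi)}\hat U\|_{L^1}.$$
Constants $C,c$ may depend on the system and on $\sigma,\lambda,s$. They never depend on $\eps$, on time, or on the parameters $\nu,k,K$ below.

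\begin{lemma}\label{lem:prod}
Let $s\ge0$, let $G$ be analytic with $G(0)=0$, and let $[U]_0$ be small. Then
$$\|fg\|_s\le C([f]_0\|g\|_s+\|f\|_s[g]_0),\qquad \|fg\|_s\le C[f]_s\|g\|_s,\qquad \|G(U)\|_s\le C\|U\|_s,$$
and the same holds with $[\,\cdot\,]_s$ in place of $\|\cdot\|_s$. For $s\ge1$,
$$\big\|[\langle D\rangle^s,f]\nabla g\big\|_{\alpha/2}\le C([f]_1\|g\|_{s+\alpha/2}+\|f\|_{s+\alpha/2}[g]_1).$$
\end{lemma}

\begin{proof}
We have $\Phi(\xi+\eta)\le\Phi(\xi)+\Phi(\eta)$. The bilinear estimates follow from Young's inequality, treating $|\eta|\le\lxi$ and $|\eta|>\lxi$ separately. For $G(U)$ use the power series and $\|U^\gamma\|_s\le|\gamma|^{s+1}[U]_0^{|\gamma|-1}\|U\|_s$.
\end{proof}

The aim of this section is the following estimate.

\begin{prop}\label{prop:lin}
There are $\eps_0,C>0$ and integers $m_0,j_0$, with $j_0=1$ except in case (b), such that the following holds for $\eps\le\eps_0$ and $0\le\nu\le1$. Let $V:[-1,\infty)\times\R^d\to\R^n$ satisfy
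\begin{equation}\label{V1}
[\partial_t^jV]_{m_0}\le\eps_t,\qquad 0\le j\le j_0,
\end{equation}
and in case (d) also
\begin{equation}\label{V2}
\|\nabla_{t,x}V(t)\|_{L^\infty}\le\eps(2+t)^{-(d+1)/2}.
\end{equation}
Then each solution of
\begin{equation}\label{lin}
Z_t+\sum_jA^j(V)Z_{x_j}-\mL Z-\nu\Delta Z=F,\qquad t>0,
\end{equation}
with $\sup_t\|Z\|_1+\nu\int_0^\infty\|\nabla Z\|_0^2\,dt<\infty$ satisfies
\begin{equation}\label{linest}
\int_0^\infty b\|Z\|_{\alpha/2}^2\,dt\le C\|Z(0)\|_3^2+C\int_0^\infty b^{-1}\|F\|_{\alpha/2}^2\,dt .
\end{equation}
\end{prop}

The proof uses a finite number of derivatives of $V$, depending only on $d,n,\sigma$. This determines $m_0$ and $j_0$.

With $B^j=A^j(V)-A^j(0)$ and $T^j=e^{\Phi(t,D)}B^je^{-\Phi(t,D)}$, the function $W=e^{\Phi(t,D)}Z$ solves $\mP W=e^{\Phi(t,D)}F$, where
$$\mP=\partial_t+\sa(t,D)-\mM(0,D)+\sum_jT^j\partial_{x_j},\qquad \sa(t,\xi)=b(t)\lxi^\alpha+\nu|\xi|^2 .$$
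Let $\sum_{k\ge0}\varphi_k^2=1$ be a smooth dyadic partition. We always write $N=2^k$, and $\varphi_k$ is supported in $\mA_0=\{|\xi|\le2\}$ or $\mA_k=\{N/2\le|\xi|\le2N\}$, respectively.

\begin{lemma}\label{lem:T}
$T^j$ has norm at most $C\eps_t$ on $H^s$, $0\le s\le1$, and
\begin{equation}\label{comm}
\sum_kN^\alpha\big\|[T^j,\varphi_k(D)]\nabla W\big\|^2\le C\eps_t^2\|W\|_{H^{\alpha/2}}^2 .
\end{equation}
If $\hat w$ is supported in $\mA_k$, $k\ge1$, then
\begin{equation}\label{TB}
\|(T^j-B^j)\nabla w\|\le C\eps_tN^\alpha\|w\|.
\end{equation}
\end{lemma}

\begin{proof}
$T^j$ maps the frequency $\xi$ to $\xi+\eta$ with kernel $e^{\Phi(\xi+\eta)-\Phi(\xi)}\hat B^j(\eta)$, and $[B^j]_{m_0}\le C\eps_t$. Thus Young's inequality gives the first claim. For \eqref{comm} use in addition Minkowski's inequality and
$$|\xi|\Big(\sum_kN^\alpha|\varphi_k(\xi+\eta)-\varphi_k(\xi)|^2\Big)^{1/2}\le C\leta^2\lxi^{\alpha/2}.$$
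For \eqref{TB} use that $|\Phi(\xi+\eta)-\Phi(\xi)|\le\min\{\Phi(\eta),CN^{\alpha-1}|\eta|\}$ for $\xi\in\mA_k$. Both pointwise bounds follow from the mean value theorem if $|\eta|\le\lxi/4$, and are immediate otherwise.
\end{proof}

Now fix $k$ and set $a(t)=\inf_{\mA_k}\sa(t,\cdot)$. This function is non-increasing and changes by a bounded factor on time intervals of length one. For $k\ge1$ we have $a\simeq bN^\alpha+\nu N^2$. By the choice of $\beta$,
\begin{equation}\label{a}
a\ge cbN^\alpha,\qquad a(t)\ge c\big(N(2+t)^{-d_*}\big)^\alpha,\qquad \eps_tN^\alpha\le C\eps a(t).
\end{equation}
We call $w\in H^1_{loc}(\R,L^2)$ a \emph{block} if $w=0$ for $t\le0$, $\hat w(t)$ is supported in $\mA_k$, and $\int a\|w\|^2dt<\infty$. The next three lemmas estimate blocks in different regimes.

\begin{lemma}\label{lem:pert}
There is $c_0>0$ such that each block with $\eps_tN\le c_0a(t)$ on its support satisfies
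\begin{equation}\label{block}
\int a\|w\|^2dt\le C\int a^{-1}\|\mP w\|^2dt .
\end{equation}
\end{lemma}

In the remaining two lemmas we are in one of the cases (b)--(d). We assume $\nu N<1$ and $k>k_0$, where $k_0$ is a large fixed integer.

\begin{lemma}\label{lem:frozen}
In case (d), let $K\ge1$ and let $\eps$ be small depending on $K$. Then \eqref{block} holds for each block with $a\le K$ on its support.
\end{lemma}

\begin{lemma}\label{lem:high}
Let $K$ be large, $\eps\le1/K$, and let $l\ge0$ be an integer with $a(l)\ge K$. Then there is $\vartheta>0$ with
\begin{equation}\label{theta}
\vartheta\le C/K,\qquad a(l)\vartheta^2\le CN^\alpha,
\end{equation}
such that each block supported in $|t-l|\le2/3$ satisfies
$$\int\|w\|^2dt\le C\vartheta^2\int\|\mP w\|^2dt.$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:pert}]
By (L), $e^{t\mM(0,\xi)}$ is bounded. Hence Duhamel's formula gives
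$$\|w(t)\|\le C\int_0^te^{-\int_\tau^ta}\big(\|\mP w(\tau)\|+\eps_\tau N\|w(\tau)\|\big)d\tau .$$
In the time variable $\int_0^ta$ this is a convolution with a decaying exponential. Therefore $\int a\|w\|^2\le C\int a^{-1}\|\mP w\|^2+Cc_0^2\int a\|w\|^2$, and we take $c_0$ small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:frozen}]
For $|\xi|\ge1$ let
$$\mD(U,\xi)=\int_0^\infty e^{t\mM(U,\xi)^*}e^{t\mM(U,\xi)}dt .$$
By (F) we have $\mD\le C$, $2\Rep(\mD\mM)=-I$ and $|\partial_U\mD|\le C|\xi|$. By (H), $e^{-t\mM}$ is bounded for $0\le t\le1$, so $\mD\ge c$.

Choose a real Schwartz function $g$ with $\|g\|=1$ and $\hat g$ supported in the unit ball. For $R\ge1$ put $g_y(x)=R^{-d/2}g((x-y)/R)$ and
$$\mE(t)=\int\big\langle\mD(V(t,y),D)g_yw,g_yw\big\rangle\,dy\simeq\|w\|^2 .$$
On the spectrum of $g_yw$ we have $|\xi|\simeq N$ and $\sa\simeq a$. Moreover
$$\partial_t(g_yw)=\big(\mM(V(t,y),D)-\sa(t,D)\big)g_yw+r_y,$$
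where
\begin{align*}
r_y={}&g_y\mP w+[\sa(t,D),g_y]w+\big(\mL-DQ(V(y))\big)g_yw\\
&+\sum_j\Big(g_y\big(A^j(V(y))-A^j(V)\big)w_{x_j}+A^j(V(y))(g_y)_{x_j}w-g_y(T^j-B^j)w_{x_j}\Big).
\end{align*}
By Plancherel's theorem in $x$ and $y$, the commutator has norm at most $Ca(NR)^{-1}\|w\|$ in $L^2_{x,y}$. Since $a\le K$, \eqref{a} and \eqref{V2} give $N\|\nabla_{t,x}V\|_{L^\infty}\le C_K\eps$. Using also \eqref{TB}, we find
$$\|r\|_{L^2_{x,y}}\le\|\mP w\|+\big(C(1+a)(R^{-1}+\eps)+C_KR\eps\big)\|w\|$$
and
$$\mE'+(1+ca)\|w\|^2\le C_K\eps\|w\|^2+C\|w\|\,\|r\|_{L^2_{x,y}} .$$
Fix $R$ large and then $\eps$ small. We obtain $\mE'+ca\|w\|^2\le C\|w\|\|\mP w\|$ with constants independent of $K$, and \eqref{block} follows by integration.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:high}]
Case (b) is treated in Appendix A. In cases (c), (d) we take $\vartheta=1/a(l)$. Let $\psi(\xi/N)$ be an annular cut-off equal to $1$ near $\mA_k$, and let $\mathsf S$ be the self-adjoint part of $\Op(S(V,\xi/|\xi|)\psi(\xi/N))$. By the classical symbolic calculus \cite{tay}, the operators $\mathsf S$, $\partial_t\mathsf S$ and the self-adjoint part of $\mathsf S\sum_jA^j(V)\partial_{x_j}$ are bounded uniformly in $k$. For large $k_0$, G\aa rding's inequality gives $\Rep\langle\mathsf S\,\sa(t,D)w,w\rangle\ge ca\|w\|^2$. With \eqref{TB} and \eqref{a} we get
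$$\frac d{dt}\langle\mathsf Sw,w\rangle+ca\|w\|^2\le C(1+\eps a)\|w\|^2+C\|w\|\|\mP w\| .$$
For large $K$ the first term on the right is absorbed. Integration in $t$ gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
We first show that every block satisfies
\begin{equation}\label{all}
\int a\|w\|^2dt\le CN^\alpha\int b^{-1}\|\mP w\|^2dt .
\end{equation}
If $\alpha=1$, or $k\le k_0$, or $\nu N\ge1$, then $\eps_tN\le C\eps a(t)$ for all $t$. In these cases \eqref{all} follows from Lemma \ref{lem:pert}, as $a^{-1}\le Cb^{-1}$.

Otherwise let $K$ be large, and let $J\le\infty$ be the first integer $l\ge0$ with $a(l)<K$. Take a partition of unity $\chi_l(t)=\chi_0(t-l)$ with $\chi_0$ supported in $[-2/3,2/3]$, and write
$$w=\sum_{0\le l<J}\chi_lw+\chi_*w,\qquad \chi_*=\sum_{l\ge J}\chi_l .$$
Lemma \ref{lem:high} applies to $\chi_lw$ for $l<J$. On the support of $\chi_*w$ we have $a\le CK$. So in case (d), $\chi_*w$ satisfies \eqref{block} by Lemma \ref{lem:frozen}. In cases (b), (c), \eqref{a} shows that $X=N(2+t)^{-d/2}\le C_K$ on this support. Hence $\eps_tN=\eps X\le C_K\eps X^\alpha\le C_K\eps a$, and for small $\eps$ Lemma \ref{lem:pert} gives \eqref{block} for $\chi_*w$.

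Now $\mP(\chi w)=\chi\mP w+\chi'w$, and $a\ge cK$ on the support of $\chi_*'w$. Adding the estimates and using \eqref{theta} we obtain
$$\int a\|w\|^2dt\le CN^\alpha\int b^{-1}\|\mP w\|^2dt+CK^{-2}\int a\|w\|^2dt .$$
We fix $K$ large and then $\eps$ small. This proves \eqref{all}.

Replace $W$ by $W-\chi_0(t)W(0)$, extended by zero to $t<0$. This changes $\mP W$ only for $t\le1$, by a term bounded in $H^{\alpha/2}$ by $C\|Z(0)\|_3$. The functions $\varphi_k(D)W$ are now blocks. Summing \eqref{all} over $k$ and using \eqref{a} and \eqref{comm} gives \eqref{linest} with the additional term $C\int b^{-1}\eps_t^2\|W\|^2_{H^{\alpha/2}}dt$ on the right. As $b^{-1}\eps_t^2\le C\eps^2b$, this term can be absorbed.
\end{proof}

\section{Global existence and asymptotic decay for the quasi-linear system}

For $0<\nu\le1$ consider the regularized problem
\begin{equation}\label{reg}
U_t=\mM(0,D)U+\nu\Delta U+\mN,\qquad U(0)=U_0,
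\end{equation}
where $\mN=-\sum_j(A^j(U)-A^j(0))U_{x_j}+Q(U)-\mL U$. If $[U]_0$ is small, Lemma \ref{lem:prod} gives for $s\ge1$
\begin{equation}\label{N}
\|\mN\|_{s-1}\le C[U]_1\|U\|_s,\qquad [\mN]_0\le C[U]_1^2,\qquad \|\hat\mN\|_{L^\infty}\le C\|U\|_1^2 .
\end{equation}
Let $m=m_0+2j_0+d$, and let $\delta$ be as in Definition \ref{def}. Since $\Phi\le\frac34\lambda\lxi^\alpha$, all norms $\|U_0\|_s$, $[U_0]_s$ are bounded by $C_s\delta$. The heat semigroup gains a derivative and $\Phi$ decreases in time. So Picard iteration yields a solution of \eqref{reg} which can be continued as long as $\|U\|_m$ is small. By the first bound in \eqref{N}, all norms $\|U\|_s$ remain finite and continuous. The decisive point is the following bound, which is uniform in $\nu$.

\begin{prop}\label{prop:apriori}
There are $C_*\ge1$ and $\eps_1>0$, independent of $\nu$ and $T$, with the following property. If $\delta\le\eps\le\eps_1$ and
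\begin{equation}\label{boot}
\Gamma(t):=(2+t)^{d/2}[U]_m+(2+t)^{d/4}\|U\|_m\le\eps\quad\text{on }[0,T],
\end{equation}
then $\Gamma\le C_*(\delta+\eps^2)$ on $[0,T]$.
\end{prop}

\begin{proof}
\emph{Small wave numbers.} By \eqref{N} and \eqref{boot},
$$\|\hat\mN(\tau)\|_{L^p}\le C\eps^2(2+\tau)^{-\frac d2-\frac d{2p}},\qquad p=1,2,\infty .$$
We use (L) in Duhamel's formula, with the $L^\infty$ bound for $\tau\le t/2$ and the $L^p$ bound for $\tau\ge t/2$. As $d\ge3$, we obtain for $p=1,2$ and $j=0,1$
\begin{equation}\label{low}
\begin{aligned}
\big\||\xi|^j\hat U(t)\big\|_{L^p(|\xi|\le1)}
&\le C(2+t)^{-\frac d{2p}-\frac j2}\Big(\delta+\eps^2\int_0^{t/2}(2+\tau)^{-\frac d2}d\tau+\eps^2(2+t)^{1-\frac d2}\Big)\\
&\le C(\delta+\eps^2)(2+t)^{-\frac d{2p}-\frac j2}.
\end{aligned}
\end{equation}
For the other wave numbers we note that (L) implies
\begin{equation}\label{hf}
|e^{t\mM(0,\xi)}|\le C(1+t)^{-d}\lxi^{\ell d},\qquad |\xi|\ge1 .
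\end{equation}

\emph{The coefficients.} By \eqref{boot} and the equation, $V=U$ satisfies \eqref{V1} on $[0,T]$ with $C\eps$ in place of $\eps$. In case (d) we also need \eqref{V2}. We have $\|\mN\|_0\le C\eps^2(2+t)^{-3d/4}$ and $3d/4\ge(d+1)/2$, and $e^\Phi$ dominates every power of $\lxi$. So \eqref{low} and \eqref{hf} give
$$\|\nabla U\|_{W^{1,\infty}}\le C\eps(2+t)^{-(d+1)/2}.$$
Hence $U_t-\mL U$ obeys the same bound in $L^\infty$, and so does $(\mL U)_t-\mL(\mL U)$. By (RH), $e^{t\mL}$ decays exponentially on the range of $\mL$. Thus the bound holds for $\mL U$, and therefore for $U_t$.

We extend $V$ to $[-1,0]$ by its Taylor polynomial of degree $j_0$ at $t=0$. For $t>T$ we use, in case (b), the Taylor polynomial of degree $j_0$ at $T$, smoothly cut off before $T+1$. In the other cases we use $(2+T)^d(2+t)^{-d}U(T)$. Then \eqref{V1}, and \eqref{V2} in case (d), hold on $[-1,\infty)$ with $C\eps$ in place of $\eps$.

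\emph{The highest norm.} Let $s=m+(\ell+1)d+2$. On $[0,T]$ the function $Z=\langle D\rangle^sU$ solves \eqref{lin} with
$$F=-\sum_j[\langle D\rangle^s,B^j]U_{x_j}+\langle D\rangle^s(Q(U)-\mL U),$$
and $\|F\|_{\alpha/2}\le C\eps_t\|Z\|_{\alpha/2}$ by Lemma \ref{lem:prod}. Continue $Z$ beyond $T$ as the solution of the linear parabolic equation \eqref{lin} with $F=0$.

This extension has the finiteness property required in Proposition \ref{prop:lin}. Indeed, on an interval $I$ starting at $t_0\ge T$, Duhamel's formula gives
$$\sup_I\|Z\|_1+\Big(\nu\int_I\|\nabla Z\|_1^2\Big)^{1/2}\le C\|Z(t_0)\|_1+C\int_I\eps_t\|\nabla Z\|_1 .$$
The last term is absorbed if $\int_I\eps_t^2\ll\nu$, and finitely many such intervals cover $[T,\infty)$.

We can therefore apply \eqref{linest}. After absorbing the term with $F$ it gives $\int_0^Tb\|U\|_s^2\,dt\le C\delta^2$. By Duhamel's formula, \eqref{N} and the Cauchy-Schwarz inequality,
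$$\|U(t)\|_{s-1}\le C\delta+C\eps\int_0^Tb\|U\|_s\,d\tau\le C\delta .$$

\emph{Large wave numbers.} Now \eqref{N} yields $\|\mN\|_{s-2}\le C\eps\delta(2+t)^{-d/2}$. By \eqref{hf} and the choice of $s$, the contribution of $|\xi|\ge1$ to $\|U\|_m+[U]_m$ is at most
$$C\delta(1+t)^{-d}+C\eps\delta\int_0^t(1+t-\tau)^{-d}(2+\tau)^{-d/2}d\tau\le C\delta(2+t)^{-d/2}.$$
Together with \eqref{low} this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Enlarge $C_*$ so that $\Gamma(0)\le C_*\delta$, and take $\eps=4C_*\delta$. For small $\delta$, Proposition \ref{prop:apriori} improves \eqref{boot} to $\Gamma\le\eps/2$. So the solutions of \eqref{reg} are global and satisfy \eqref{rate} uniformly in $\nu$. All their derivatives are then uniformly bounded. A subsequence converges in $C^\infty_{loc}$ as $\nu\to0$, and the limit solves \eqref{eq}. It satisfies \eqref{rate} by weak lower semicontinuity.

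In cases (c), (d) uniqueness is classical \cite{tay}. In cases (a), (b) let $U,U'$ be two solutions satisfying \eqref{rate}. We use Section 3 with $\lambda/2$ in place of $\lambda$, with $\nu=0$, and with $V=U$, extended to $[-1,0]$ as above. Then \eqref{V1} holds with $\eps=C\delta$. The difference $Z=U-U'$ solves \eqref{lin} with $Z(0)=0$ and $\|F\|_{\alpha/2}\le C\eps_t\|Z\|_{\alpha/2}$. For small $\delta$, \eqref{linest} gives $Z=0$.
\end{proof}

\section{Optimality of the thresholds}

All examples consist of the damped wave system
\begin{equation}\label{wave}
u_t+2\dv v=0,\qquad v_t+2\nabla u=-v
\end{equation}
and an equation for a complex vector $w$ in which $u$ is a coefficient. Real and imaginary parts of $w$ count as separate unknowns. The real system then has the symbol of the complex one at $\xi$ and its conjugate at $-\xi$ as diagonal blocks, so we may work with the complex symbol.

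Given $\sigma>1$, let $\chi(x)=\prod_i\chi_1(x_i)$. Here $\chi_1$ is a Gevrey function of order less than $\sigma$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$.

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{The system.} Define the matrix function $Z(z_1,z_2)=z_1Z_1+z_2Z_2+Z_0$ by
$$Z=z_1-1\quad\text{if }j=0,\qquad
Z=\begin{pmatrix}z_1+iz_2&0\\-z_1&1\\-1&z_1+iz_2\end{pmatrix}\quad\text{if }j=1 .$$
For $w=(w^+,w^-)$ and a small $\gamma>0$ we add to \eqref{wave} the equation
\begin{equation}\label{w}
w_t+(uB_1w)_{x_1}+B_2w_{x_2}=\big(\gamma-\diag(0,I)-iB_0\big)w,\qquad B_l=\begin{pmatrix}0&Z_l^*\\Z_l&0\end{pmatrix}.
\end{equation}
For constant $u$ its symbol is
$$\gamma+\begin{pmatrix}0&-iZ^*\\-iZ&-I\end{pmatrix},\qquad Z=Z(u\xi_1,\xi_2).$$
By the singular value decomposition, the last matrix is unitarily equivalent to a direct sum of entries $-1$ and of damped oscillators $\left(\begin{smallmatrix}0&-is\\-is&-1\end{smallmatrix}\right)$, where $s$ runs through the singular values of $Z$. So its exponential decays exponentially, uniformly on any set where $Z^*Z\ge c>0$.

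For $j=0$ this lower bound holds at $u=0$. For $j=1$ it holds for all real $z_1,z_2$. To see this put $z=z_1+iz_2$. For $|z|\ge2$ the first and third rows suffice. For $|z|\le2$ it is enough that $Z$ is injective, and $Z\psi=0$ gives $\psi_1=z\psi_2=z_1z\psi_1=0$ and then $\psi_2=0$.

We fix $\gamma$ below the resulting decay rate. Since \eqref{wave} satisfies (L) with $\ell=2$, the full system satisfies (RH) and (L) with $\ell=2$.

Its principal symbol is $\left(\begin{smallmatrix}A_0&0\\ \mathsf C&\mathsf B\end{smallmatrix}\right)$, where $A_0(\omega)$ belongs to \eqref{wave}, $\mathsf B=u\omega_1B_1+\omega_2B_2$ and $\mathsf C(u',v')=\omega_1u'B_1w$. For small $u$ we have $|\mathsf B|<2$. The matrix $\mathsf C$ vanishes on $\ker A_0$, and the other eigenvalues of $A_0$ are $\pm2$, with projections $\Pi_\pm$. Hence
$$\begin{pmatrix}I&0\\X&I\end{pmatrix},\qquad X=\sum_\pm(\pm2-\mathsf B)^{-1}\mathsf C\,\Pi_\pm=O(|w|),$$
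conjugates the principal symbol to the Hermitian matrix $\diag(A_0,\mathsf B)$. This proves (H). The conjugation changes the source matrix only by $O(|w|)$, so (F) holds if $j=1$.

\emph{The background.} As $\sigma>(d+j)/2$, there is $\theta\in(0,1)$ with $(d+j+\theta)/\sigma<2-\theta$. For large $R$ put
$$T=R^{2-\theta},\qquad \delta=R^{-d-j-\theta},\qquad u_0=\delta x_2^j\chi(x/R),\qquad v_0=0 .$$
Then $u_0\to0$ in $L^1$ and in each $G^\sigma_\lambda$. We have $\hat u=\mu(t,\xi)\hat u_0$, where $|\mu|\le1$ and
$$\mu(t,\xi)=1-4|\xi|^2\int_0^t(1-e^{\tau-t})\mu(\tau,\xi)\,d\tau .$$
Iterating $L$ times, we see that $\mu$ is a polynomial in $|\xi|^2$ with constant term $1$, up to an error $O((t|\xi|^2)^L)$. On $[-R,R]^d$ we have $\Delta u_0=0$. Since $T/R^2=R^{-\theta}$, it follows that
\begin{equation}\label{bg}
u=\delta x_2^j+O(R^{-\infty})\quad\text{in }C^1([-R,R]^d),\qquad 0\le t\le T .
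\end{equation}
Furthermore $\int_0^T\|u_{x_1}\|_{L^\infty}dt\le CT\delta R^{j-1}\to0$. By the energy identity, the solution operator of \eqref{w} from time $\tau$ to time $t\le T$ therefore has norm at most $2e^{\gamma(t-\tau)}$ on $L^2$.

\emph{The growing mode.} Let $\psi=1$ if $j=0$, and $\psi=e^{-x_2^2/2}(1,x_2)^t$ if $j=1$. In both cases
\begin{equation}\label{ker}
(x_2^jZ_1+Z_2D_2+Z_0)\psi=0 .
\end{equation}
For $j=1$ this says $(x_2+\partial_2)\psi_1=0$, $\psi_2=x_2\psi_1$ and $(x_2+\partial_2)\psi_2=\psi_1$. So the operator has a kernel although its symbol is uniformly injective.

Put $\Theta=e^{ix_1/\delta}\chi(2x/R)\psi$. The function $e^{\gamma t}(\Theta,0)$ solves \eqref{w} up to the residual $e^{\gamma t}(0,i\rho)$, where
$$\rho=Z_1D_1(u\Theta)+Z_2D_2\Theta+Z_0\Theta .$$
By \eqref{bg} and \eqref{ker}, only derivatives of the cut-off contribute to $\rho$, up to $O(R^{-\infty})$. The $x_2$-derivative occurs only for $j=1$, and it is supported where $\psi$ is exponentially small. Thus $\|\rho\|\le C\delta R^{-1}\|\Theta\|$. As $T\delta/R\to0$, Duhamel's formula shows that the solution with data $w_0=e^{-\gamma T/2}(\Theta,0)$ satisfies
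$$\|w(T)\|\ge\tfrac12e^{\gamma T/2}\|\Theta\|\to\infty .$$
On the other hand, $\delta^{-1/\sigma}=o(T)$ by the choice of $\theta$, so
$$\|w_0\|_{G^\sigma_\lambda}+\|w_0\|_{L^1}\le C_\lambda R^d\exp\big(\lambda\delta^{-1/\sigma}-\gamma T/2\big)\to0 .$$
The solutions are global and smooth, because \eqref{wave} and then \eqref{w} are linear symmetric hyperbolic systems.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ill}]
Add to \eqref{wave} the equation $w_t+i(uw)_{x_1}=-w$ for $w\in\C$. Then (RH) and (L) hold. Take $u_0=\delta\chi$, $v_0=0$, $w_0=\delta\chi(4x)$. By finite propagation speed, $u=\delta$ on $[-3/4,3/4]^d$ for $t\le1/8$. On this part of the $x_1$-axis, $e^tw$ is a holomorphic function of $x_1-i\delta t$. Its boundary values at $t=0$ vanish for $1/2<x_1<3/4$, so it vanishes identically. This contradicts $w_0(0)\neq0$.
\end{proof}

\section{Application to moment systems and relativistic fluids}

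We use the following theorem of Umeda, Kawashima and Shizuta \cite{uks,sk}. Suppose that the $A^j(0)$ and $\mL$ are symmetric for a common scalar product, that $\mL\le0$, and that no eigenvector of $A(0,\omega)$, $\omega\in S^{d-1}$, lies in $\ker\mL$. Then (L) holds with $\ell=2$.

\begin{proof}[Proof of Corollary \ref{cor:grad}]
The coefficients of Grad's system \cite{gra} are analytic for positive density and temperature. Let $c$ be the particle velocity. Let $P$ be the orthogonal projection, for the Maxwellian weight, onto the span of $1,c_i,c_ic_j,c_i|c|^2$. The linearized system is the projection of the linearized Boltzmann equation onto this space. Thus $A(0,\omega)=P(c\cdot\omega)P$ and $\mL$ are symmetric, $\mL\le0$, and $\ker\mL$ is spanned by $1,c_i,|c|^2$.

For $\phi\in\ker\mL$ the polynomial $(c\cdot\omega)\phi$ lies in the range of $P$. So $A(0,\omega)\phi=\mu\phi$ means $(c\cdot\omega-\mu)\phi=0$, that is, $\phi=0$. Hence (L) holds and Theorem \ref{main}(a) applies.
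\end{proof}

In the Landau frame, and without linear coupling between the dissipative fields, the Israel-Stewart equations linearized at a state of rest read as follows (cf.\ \cite{is,hl,ols}):
\begin{equation}\label{is}
\begin{aligned}
e'_t+h\dv v&=0,&\tau_1\Pi_t+\Pi&=-\zeta\dv v,\\
n'_t+n\dv v+\dv J&=0,&\tau_2\pi_t+\pi&=-2\eta\langle\nabla v\rangle,\\
hv_t+\nabla(p'+\Pi)+\dv\pi&=0,\qquad&\tau_3J_t+J&=-\kappa\nabla\psi' .
\end{aligned}
\end{equation}
Here $e,n,p$ are energy density, particle density and pressure, $h=e+p$, and primes denote perturbations. The entropy $s(e,n)$ defines the temperature $\theta>0$ and the potential $\psi$ through $ds=\theta^{-1}de-\psi\,dn$. The bracket denotes the symmetric trace-free part, and $\pi$ is symmetric and trace-free.

\begin{proof}[Proof of Corollary \ref{cor:is}]
By the identity $dp=h\,d\theta/\theta+n\theta\,d\psi$, system \eqref{is} is symmetric, with $\mL\le0$, for the positive definite form
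$$-D^2s\big((e',n'),(e',n')\big)+\frac1\theta\Big(h|v|^2+\frac{\tau_1}\zeta\Pi^2+\frac{\tau_2}{2\eta}|\pi|^2\Big)+\frac{\tau_3}\kappa|J|^2 .$$
Consider an eigenvector of $A(0,\omega)$ with $\Pi=0$, $\pi=0$, $J=0$. The equation for $\pi$ gives $v=0$. The equations for $J$ and $v$ then give $\psi'=p'=0$. Hence $\theta'=0$, and $e'=n'=0$ by strict concavity. So (L) holds.

The matrix $A(0,\omega)$ exchanges the variables $(v,J)$ with the other eight. On the former its kernel is $\{v=0,\ J\perp\omega\}$, so it has rank four there. Hence $A(0,\omega)$ has four positive, four negative and six vanishing eigenvalues, and $r=6$. Now apply parts (a) and (b) of Theorem \ref{main}.
\end{proof}

\appendix

\section{Systems without a symmetrizer}

Here we prove Lemma \ref{lem:high} in case (b). All norms are those of $L^2(\R^{1+d})$, and we write $z=(t,x)$, $\zeta=(\tau,\xi)$. Set
$$a=a(l),\qquad E=a+\eps_lN,\qquad \kappa=E/a,\qquad \vartheta=\kappa^{r-1}/a .$$
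From $\nu N<1$ and \eqref{a} we get $E\le CN$ and $\kappa\le CN^{1-\alpha}$. Let $X=N(2+l)^{-d/2}$. Since $a\ge\max\{1,cX^\alpha\}$ and $\alpha r\ge r-1$,
$$\vartheta\le C\big(a^{-1}+\eps X^{r-1}a^{-r}\big)\le C/K,\qquad
a\vartheta^2\le C\big(1+X^{2r-2}a^{1-2r}\big)\le C(1+X^\alpha).$$
This is \eqref{theta}. As $r\ge2$, we also have $c/N\le\kappa/a\le\vartheta\le1$.

\textbf{Complex states.} For small complex $U$, and for complex $\xi$ within distance $cN$ of the real annulus $N/4\le|\xi|\le4N$, each eigenvalue $\mu$ of $A(U,\xi)$ satisfies
\begin{equation}\label{im}
|\Imp\mu|\le C(|\Imp\xi|+N|\Imp U|).
\end{equation}
By homogeneity it suffices to take $N=1$. For real $(U_0,\xi_0)$ and a real unit vector $(U_1,\xi_1)$, consider the logarithm of the spectral radius of $\exp(\pm iA(U_0+sU_1,\xi_0+s\xi_1))$ as a function of $s$ in a fixed small disc. It is continuous, uniformly bounded and subharmonic \cite{ves}, and by (W) it vanishes for real $s$. Comparison with the harmonic measure of the arc of a half disc bounds it by $C|s|$ for imaginary $s$. This proves \eqref{im}.

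\textbf{The symbol of $\mP$.} Let $y=\nabla_\xi\Phi(t,\xi)=O(N^{\alpha-1})$, choose $L\ge1$ with $(L+1)(1-\alpha)\ge1$, and for a function $f(t,x)$ write
$$\tilde f(t,x,\xi)=\sum_{|\gamma|\le L}y^\gamma D_x^\gamma f/\gamma! .$$
For $\xi\in\mA_k$ and all $\eta$,
$$\Big|e^{\Phi(\xi+\eta)-\Phi(\xi)}-\sum_{|\gamma|\le L}y^\gamma\eta^\gamma/\gamma!\Big|\le CN^{-1}\leta^{L+1}e^{\Phi(\eta)} .$$
This is clear for $|\eta|>N/4$. Otherwise $\Phi(\xi+\eta)-\Phi(\xi)$ and $y\cdot\eta$ are both bounded in modulus by $\Phi(\eta)$ and differ by $O(N^{\alpha-2}|\eta|^2)$, and we expand $e^{y\cdot\eta}$. Hence $T^j=\Op(\tilde B^j)+O(\eps_l/N)$ on functions with spectrum in $\mA_k$.

By the chain rule, $A^j(0)+\tilde B^j$ and $A^j(\tilde V)$ have the same Taylor expansion in $y$ up to order $L$. So they differ by a symbol which is $O(\eps_l/N)$ together with its derivatives $\partial_x$ and $N\partial_\xi$. Therefore
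\begin{equation}\label{PP}
\|\mP w-\Op(P)w\|\le C\|w\|,\qquad P(z,\zeta)=i\tau+\sa(t,\xi)+iA(\tilde V,\xi).
\end{equation}
Note that $|\Imp\tilde V|\le C\eps_lN^{\alpha-1}\le C\eps a/N$. We also record the bound
\begin{equation}\label{wt}
\|w_t\|\le\|\mP w\|+C_1N\|w\|,
\end{equation}
and from now on we work in
$$\Omega=\{|t-l|\le1,\ N/4\le|\xi|\le4N,\ |\tau|\le8C_1N\}.$$

\textbf{Determinant and adjugate.} Let $h=\det P^*$, and let $M$ be the adjugate of $P^*$, so that $P^*M=hI$. We claim that $|h|\ge1$ on $\Omega$ and
\begin{equation}\label{symb}
|\partial_z^{\gamma'}\partial_\zeta^\gamma h^{\pm1}|\le C|h|^{\pm1}\kappa^{|\gamma'|}a^{-|\gamma|},\qquad
|\partial_z^{\gamma'}\partial_\zeta^\gamma M|\le C\vartheta|h|E^{-|\gamma|}.
\end{equation}
It suffices to prove this with $P$ in place of $P^*$. We view $P$ as the value of the holomorphic function $\omega+iA(U,\xi)$ at
\begin{equation}\label{map}
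(\omega,\xi,NU)=(i\tau+\sa,\ \xi,\ N\tilde V),
\end{equation}
and we measure distances in these three variables. For $(\gamma',\gamma)\ne0$, the derivative $\partial_z^{\gamma'}\partial_\zeta^\gamma$ of the right side of \eqref{map} is bounded both by $Ca\kappa^{|\gamma'|}a^{-|\gamma|}$ and by $CE^{1-|\gamma|}$. For $\gamma'=0$ this uses $|\partial_\xi^\gamma\tilde V|\le C\eps_lN^{\alpha-1-|\gamma|}$.

Fix a point of $\Omega$. By \eqref{im}, within distance $c_1a$ of it all eigenvalues of $\omega+iA(U,\xi)$ have real part at least $c_2a$. So the determinant has modulus at least $(c_2a)^n\ge1$ there. It is bounded by $CN^n$ within distance $cN$. On a complex line through the point it therefore differs from its Taylor polynomial of degree $n-1$ by at most $C\varrho^n$ at distance $\varrho$. For $\varrho\le c_3a$ this is at most $\frac12(c_2a)^n$. Hence the polynomial has no zero in this disc and is comparable to the determinant. By factorization, its modulus varies by a bounded factor on the disc of half the radius. The same then holds for the determinant. Cauchy's estimates and the chain rule give the first bound in \eqref{symb}.

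By (L), $e^{-iA(0,\xi)}=\lim_{t\to0}e^{t\mM(0,\xi/t)}$ is bounded on $\R^d$. So $A(0,\xi)$ is diagonalizable with bounded condition number and real eigenvalues $\mu_1,\dots,\mu_n$, by the Kreiss matrix theorem \cite{kre}. In an eigenbasis at the fixed point, and within distance $cE$ of that point, our matrix is $\diag(i(\tau+\mu_j))+O(E)$. Put
$$\Pi=\prod_j(|\tau+\mu_j|+E).$$
Hadamard's inequality bounds all cofactors by $C\Pi/E$ there. Hence $|\partial_z^{\gamma'}\partial_\zeta^\gamma M|\le C\Pi E^{-1-|\gamma|}$.

By Gershgorin's theorem, the eigenvalues of $P$ can be ordered so that they equal $i(\tau+\mu_j)+O(E)$. Those with $|\tau+\mu_j|\ge CE$ are comparable in modulus to the corresponding factor of $\Pi$. The others have modulus at least $c_2a$, which is at least $c/\kappa$ times that factor. By compactness of the sphere, no interval of length $c|\xi|$ contains more than $r$ of the $\mu_j$. So if $E\le c_4N$, there are at most $r$ eigenvalues of the second kind. If $E>c_4N$, then $\kappa\le2$ for small $\eps$. In both cases $|h|\ge c\Pi\kappa^{-r}$. As $\vartheta=\kappa^r/E$, the second bound in \eqref{symb} follows.

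\textbf{The parametrix.} We need two facts about symbols supported in $\Omega$. First, if $|\partial_z^{\gamma'}\partial_\zeta^\gamma s|\le C\kappa^{|\gamma'|}a^{-|\gamma|}$, then $\|\Op(s)\|\le C$. Indeed, as $\kappa\le a$, a dilation of $z$ by $\kappa$ turns $s$ into a symbol with bounded derivatives. Such a symbol defines a bounded operator by the Calder\'on-Vaillancourt theorem \cite{cv}.

Second, suppose that $|\partial_z^{\gamma'}\partial_\zeta^\gamma s_1|\le CN^{n-|\gamma|}$ and $|\partial_z^{\gamma'}\partial_\zeta^\gamma s_2|\le CN^{n+(1-\alpha)|\gamma'|}$. Then, for a large fixed $L'$,
$$\Op(s_1)\Op(s_2)=\Op(s_1\#s_2)+O(N^{-1}),\qquad s_1\#s_2=\sum_{|\gamma|<L'}\partial_\zeta^\gamma s_1\,D_z^\gamma s_2/\gamma! .$$
To see this, write the symbol of the product as $\int\check s_1(z,z')e^{-iz'\cdot\zeta}s_2(z-z',\zeta)\,dz'$. The kernel $\check s_1$ decays rapidly for $|z'|\gg1/N$. Taylor expansion of $s_2$ in $z'$ leaves a remainder which, with its $\zeta$-derivatives up to order $d+2$, is $O(N^{2n-\alpha L'})$. By Schur's test its operator norm is $O(N^{2n+d+1-\alpha L'})$.

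Let $\Psi$ be a product of cut-offs in $t-l$, $\tau/N$ and $\xi/N$, with values in $[0,1]$ and supported in the interior of $\Omega$. We take $\Psi=1$ for $|t-l|\le2/3$, $\xi\in\mA_k$, $|\tau|\le4C_1N$. Let $\Psi_1$ be a second such cut-off, equal to $1$ near the support of $\Psi$. Define
$$\mathcal Q=\Op(\Psi_1M)\Op(\Psi/h).$$
The two facts and \eqref{symb} give $\|\mathcal Q\|\le C\vartheta$.

Near the support of $\Psi$ we have $(\Psi_1P^*)\#(\Psi_1M)=hI+h_1$. Each term of $h_1$ contains a $\zeta$-derivative of $P^*$, so $h_1$ satisfies the same bounds as $M$ in \eqref{symb}. In $(hI+h_1)\#(\Psi/h)$ the leading term is $\Psi I$. The terms $\partial_\zeta^\gamma h\,D_z^\gamma(\Psi/h)$ with $\gamma\neq0$ give operators of norm at most $C\kappa/a\le C\vartheta$, and those with $h_1$ give operators of norm at most $C\vartheta$. Composing the first two factors first, we conclude that
\begin{equation}\label{par}
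\big\|\Op(\Psi_1P^*)\mathcal Q-\Op(\Psi)\big\|\le C\vartheta .
\end{equation}

As $P$ is a classical symbol of order one on $\Omega$, the calculus of adjoints and \eqref{PP} give $\|\Op(\Psi_1P^*)^*w\|\le C(\|\mP w\|+\|w\|)$. By \eqref{wt}, the part of $w$ with $|\tau|\ge4C_1N$ has norm at most $\frac14\|w\|+C\vartheta\|\mP w\|$. Together with \eqref{par} this yields
$$\tfrac12\|w\|^2-C\vartheta^2\|\mP w\|^2\le\langle w,\Op(\Psi)w\rangle\le C\vartheta\big(\|\mP w\|+\|w\|\big)\|w\| .$$
For large $K$ the number $\vartheta$ is small, and we obtain $\|w\|\le C\vartheta\|\mP w\|$. \qed

\begin{thebibliography}{99}

\bibitem{bdhnr} F.~S. Bemfica, M.~M. Disconzi, V. Hoang, J. Noronha, M. Radosz, Nonlinear constraints on relativistic fluids far from equilibrium, \emph{Phys. Rev. Lett.} 126 (2021), 222301.

\bibitem{bhn} S. Bianchini, B. Hanouzet, R. Natalini, Asymptotic behavior of smooth solutions for partially dissipative hyperbolic systems with a convex entropy, \emph{Comm. Pure Appl. Math.} 60 (2007), 1559--1622.

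\bibitem{bro} M.~D. Bronshtein, The Cauchy problem for hyperbolic operators with characteristics of variable multiplicity, \emph{Trudy Moskov. Mat. Obshch.} 41 (1980), 83--99.

\bibitem{bru} R. Brummelhuis, A counterexample to the Fefferman-Phong inequality for systems, \emph{C. R. Acad. Sci. Paris} 310 (1990), 95--98.

\bibitem{cfl} Z. Cai, Y. Fan, R. Li, On hyperbolicity of 13-moment system, \emph{Kinet. Relat. Models} 7 (2014), 415--432.

\bibitem{cv} A.~P. Calder\'on, R. Vaillancourt, On the boundedness of pseudo-differential operators, \emph{J. Math. Soc. Japan} 23 (1971), 374--378.

\bibitem{cnr} F. Colombini, T. Nishitani, J. Rauch, Weakly hyperbolic systems by symmetrization, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 19 (2019), 217--251.

\bibitem{cf} A. C\'ordoba, C. Fefferman, Wave packets and Fourier integral operators, \emph{Comm. Partial Differential Equations} 3 (1978), 979--1005.

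\bibitem{ft} C. Foias, R. Temam, Gevrey class regularity for the solutions of the Navier-Stokes equations, \emph{J. Funct. Anal.} 87 (1989), 359--369.

\bibitem{fs} H. Freist\"uhler, M. Sroczinski, A class of uniformly dissipative symmetric hyperbolic-hyperbolic systems, \emph{J. Differential Equations} 288 (2021), 40--61.

\bibitem{gra} H. Grad, On the kinetic theory of rarefied gases, \emph{Comm. Pure Appl. Math.} 2 (1949), 331--407.

\bibitem{hn} B. Hanouzet, R. Natalini, Global existence of smooth solutions for partially dissipative hyperbolic systems with a convex entropy, \emph{Arch. Ration. Mech. Anal.} 169 (2003), 89--117.

\bibitem{hl} W.~A. Hiscock, L. Lindblom, Stability and causality in dissipative relativistic fluids, \emph{Ann. Physics} 151 (1983), 466--496.

\bibitem{is} W. Israel, J.~M. Stewart, Transient relativistic thermodynamics and kinetic theory, \emph{Ann. Physics} 118 (1979), 341--372.

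\bibitem{kaj} K. Kajitani, Local solution of Cauchy problem for nonlinear hyperbolic systems in Gevrey classes, \emph{Hokkaido Math. J.} 12 (1983), 434--460.

\bibitem{kaw} S. Kawashima, \emph{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}, PhD thesis, Kyoto University, 1983.

\bibitem{kre} H.-O. Kreiss, \"Uber Matrizen die beschr\"ankte Halbgruppen erzeugen, \emph{Math. Scand.} 7 (1959), 71--80.

\bibitem{kor} H.-O. Kreiss, O.~E. Ortiz, O.~A. Reula, Stability of quasi-linear hyperbolic dissipative systems, \emph{J. Differential Equations} 142 (1998), 78--96.

\bibitem{miz} S. Mizohata, Solutions nulles et solutions non analytiques, \emph{J. Math. Kyoto Univ.} 1 (1962), 271--302.

\bibitem{ols} T.~S. Olson, Stability and causality in the Israel-Stewart energy frame theory, \emph{Ann. Physics} 199 (1990), 18--36.

\bibitem{pz} M. Paicu, P. Zhang, Global existence and the decay of solutions to the Prandtl system with small analytic data, \emph{Arch. Ration. Mech. Anal.} 241 (2021), 403--446.

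\bibitem{sk} Y. Shizuta, S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, \emph{Hokkaido Math. J.} 14 (1985), 249--275.

\bibitem{sro} M. Sroczinski, Global existence and asymptotic decay for small solutions of general quasilinear hyperbolic balance laws, arXiv:2510.09318.

\bibitem{sz} M. Sroczinski, K. Zumbrun, Non-linear stability of shock profiles in dissipative hyperbolic-hyperbolic systems, arXiv:2510.09287.

\bibitem{tay} M.~E. Taylor, \emph{Pseudodifferential operators and nonlinear PDE}, Birkh\"auser, 1991.

\bibitem{uks} T. Umeda, S. Kawashima, Y. Shizuta, On the decay of solutions to the linearized equations of electro-magneto-fluid dynamics, \emph{Japan J. Appl. Math.} 1 (1984), 435--457.

\bibitem{ves} E. Vesentini, On the subharmonicity of the spectral radius, \emph{Boll. Un. Mat. Ital.} (4) 1 (1968), 427--429.

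\bibitem{yon} W.-A. Yong, Entropy and global existence for hyperbolic balance laws, \emph{Arch. Ration. Mech. Anal.} 172 (2004), 247--266.

\bibitem{zum} K. Zumbrun, Pseudodifferential damping estimates and stability of relaxation shocks, arXiv:2407.14484.

\end{thebibliography}

\end{document}
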